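\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ct}{\mathcal T}
\newcommand{\cl}{\mathcal L}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}
\title[Desingularizations via train tracks]{Desingularizations of quiver Grassmannians\\ via train tracks}
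\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Scherotzke desingularize the quiver Grassmannians of modules whose intermediate Kan extension is rigid. We construct desingularizations, with no rigidity assumption and in any characteristic, for all modules over special biserial and clannish algebras. Finitely many further indecomposables may be allowed, so that representation-finite algebras are covered as well. The construction is a sequence of blow-ups given by rank conditions. We also show that, already for a special biserial algebra with three simple modules, no intermediate extension yields a desingularization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$ and $M$ a finite-dimensional $A$-module. The submodules of $M$ of dimension vector $d$ form the quiver Grassmannian $\Gr_d(M)$. These schemes were studied by Schofield \cite{Scho} and entered the theory of cluster algebras through \cite{CC}. Every projective variety occurs among them \cite{Rei}, so one expects a representation-theoretic resolution of their singularities only for suitable $M$.

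Cerulli Irelli--Feigin--Reineke \cite{CFR} found such a resolution for Dynkin quivers. Keller--Scherotzke \cite{KS} recast it as follows. One writes $A=e\Lambda e$ for a larger algebra or category $\Lambda$ and forms the intermediate Kan extension $K_{LR}(M)$. Over each component of $\Gr_d(M)$, one takes the closure of the graph of the rational map $U\mapsto K_{LR}(U)\subset K_{LR}(M)$. Their main theorem says that, for Nakajima categories, this is a desingularization if $K_{LR}(M)$ is rigid. It applies to all modules over repetitive algebras of iterated tilted algebras of Dynkin type.

The method was extended to representation-finite algebras by Scherotzke \cite{Sche} (in the self-injective case) and Crawley-Boevey--Sauter \cite{CBS}. Chen--Lu \cite{CL} treat Gorenstein projective modules over $1$-Gorenstein gentle algebras. Pressland--Sauter \cite{PS} only require that the category $\gen(M)$ of quotients of the modules $M^n$ have finitely many indecomposables, or the dual condition.

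In this article, we allow $\gen(M)$ to contain infinitely many one-parameter families. Let $\Gamma$ be a finite quiver in which some loops are called special and the other arrows ordinary. Give each vertex two \emph{sides}. Suppose that the special loops, and the sources and targets of the ordinary arrows, are distributed among the sides of their vertices so that each side carries
\begin{itemize}
\item[-] either one special loop $\varepsilon$ and nothing else,
\item[-] or at most one target, of an arrow $\alpha$, and at most one source, of an arrow $\beta$.
\end{itemize}
Let $\widetilde B$ be the quotient of $k\Gamma$ by the relations $\varepsilon^2=\varepsilon$ and $\beta\alpha=0$ coming from the sides. We say that a finite-dimensional algebra is \emph{of clan type} if it is a quotient of such an algebra $\widetilde B$.

Special biserial algebras are of clan type: put two arrows with non zero composition on opposite sides. So are the clannish algebras of \cite{CB}. Thus the class contains the gentle and skewed-gentle algebras, the Brauer graph algebras and the algebras $k[x,y]/(xy,x^a,y^b)$ of \cite{GP}. Many of them are not of polynomial growth.

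Our desingularizations come from \emph{towers} (section~\ref{ss:towers}). Each step of a tower is either the closure of the graph of the kernel of a matrix, or a weighted blow-up. The weighted blow-ups we use have weights $1$ and $2$, and their ideals are locally generated by matrix entries. All the matrices are obtained from the universal quotient of $M$ by an algorithm.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Suppose that $A$ has a quotient $B$ of clan type such that all but finitely many indecomposables in $\gen(M)$ are $B$-modules. Then, for each irreducible component $C$ of $\Gr_d(M)$, the algorithm produces a tower $C'\to C$ with $C'$ smooth. A torus $G$ acts on $C'$ with finite stabilizers, and the destackification of $[C'/G]$ is a projective desingularization of $C$.
\end{theorem}

For $B=A$, there is no condition on $M$. In particular, the theorem covers the module with non rigid intermediate extension given at the end of section~3 of \cite{KS}. For $B=0$, the hypothesis is that of \cite{PS}, which includes the modules of \cite{CFR}, \cite{CBS} and \cite[section~4]{KS}. The same proof extends the desingularizations of orbit closures over representation-finite algebras \cite{Zw}, \cite{CBS}.

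\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:B}
Suppose that all but finitely many indecomposable $A$-modules are modules over a fixed quotient of clan type. Then the conclusion of Theorem~\ref{thm:A} also holds for each orbit closure and each irreducible component of a variety of $A$-modules.
\end{theorem}

One might hope to remove the rigidity assumption of \cite{KS} by a better choice of $\Lambda$. This is impossible.

\begin{theorem}[Theorem~\ref{thm:example}]\label{thm:C}
There are a special biserial algebra $A$, a module $M$ and a component $C$ of $\Gr_d(M)$ such that, for every finite-dimensional algebra $\Lambda$ with $e\Lambda e=A$, the closure of the graph of $U\mapsto K_{LR}(U)$ over $C$ is singular.
\end{theorem}

As in the papers quoted above, the point of Theorem~\ref{thm:A} is the construction. Abstract resolutions exist in characteristic zero \cite{Hi}, and general results in positive characteristic have recently been announced, cf.~\cite{PSch}. We use none of these. The natural range for Theorem~\ref{thm:A} would be the class of all tame algebras, and we do not reach it. Nor do we claim that our maps are isomorphisms over the whole smooth locus.

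Several of our tools have classical origins. Splitting is Thurston's move on train tracks \cite{PH}. For vector spaces, it is a form of the reduction algorithm of \cite{NR}, \cite{Bo}. Division is modeled on the construction of complete collineations \cite{Va}. We use weighted blow-ups in the cobordant form of W{\l}odarczyk \cite{Wl}, and the destackification theorem of Bergh \cite{Be}.

Section~\ref{s:short} reduces smoothness to a lifting problem for modules of projective dimension at most one. In section~\ref{s:tracks}, we encode modules as representations of train tracks and reduce any family of them to zero by moves along which lifts can be carried back. Section~\ref{s:circuits} provides the additional moves needed to lift morphisms from band modules. We prove Theorems~\ref{thm:A} and~\ref{thm:B} in section~\ref{s:desing} and Theorem~\ref{thm:C} in section~\ref{s:example}.

\section{Short modules and towers}\label{s:short}

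\subsection{Short modules and their lifts}
We call a finitely generated module $T$ over a noetherian local ring \emph{short} if its projective dimension is at most one. We write $g(T)$ for its minimal number of generators. A coherent sheaf is short if its stalks are.

Throughout, $R$ is a ring $k[[u_1,\dots,u_n]]$, $\bar R$ is a non zero reduced quotient of $R$, and a bar denotes reduction from $R$ to $\bar R$. An $R$-module $T$ is \emph{admissible} if it is short and $\Tor_1^R(T,\bar R)=0$. Equivalently, it is the cokernel of a matrix whose reduction is injective. A \emph{lift} of a diagram of short $\bar R$-modules is a diagram of admissible $R$-modules of the same kind, with an isomorphism from its reduction to the given diagram. Each short $\bar R$-module has a lift, and lifts of free modules are free.

\begin{lemma}\label{lem:short}
\begin{itemize}
\item[a)] Let $T_1\mono T_2\epi T_3$ be a short exact sequence with $T_3$ short. Then $T_1$ is short iff $T_2$ is, and in this case $g(T_1),g(T_3)\le g(T_2)$. The same holds for admissible modules, and then the reduced sequence is exact.
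\item[b)] Let $\phi$ be a map of admissible modules with $\cok\bar\phi$ short. Then $\cok\phi$ is admissible iff $\ker\phi\to\ker\bar\phi$ is onto. In particular, if $\bar\phi$ is injective or bijective, then so is $\phi$, and $\cok\phi$ is admissible.
\item[c)] Let $P\to Q$ be a surjection of $R$-modules and $F$ a free module. Maps $F\to Q$ and $\bar F\to\bar P$ which induce the same map $\bar F\to\bar Q$ come from a map $F\to P$.
\item[d)] Let $K\mono P\epi I$ and $I\mono W\epi Q$ be exact sequences of admissible modules. Call a factorization $P\to T\to W$ of $P\to I\to W$ a \emph{filling} if $0\to P\to T\to Q\to 0$ is exact. Each filling of the reduced sequences lifts.
\end{itemize}
\end{lemma}

Fillings are the `extensions panach\'ees' of Grothendieck.

\begin{proof}
a) If $F\to T_2$ is a projective cover, the kernel of $F\to T_3$ is free of rank at most $g(T_2)$ and maps onto $T_1$. The rest follows from the long exact sequences.

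b) For $N=\cok\phi$, the module $\Tor_1^R(N,\bar R)$ is the cokernel of $\ker\phi\to\ker\bar\phi$. If it vanishes, a minimal presentation matrix of $N$ reduces to one of $\bar N$, so $N$ is admissible. Then $\ker\phi$ reduces to $\ker\bar\phi$ by a), and we conclude by Nakayama's lemma.

c) The map $P\to\bar P\times_{\bar Q}Q$ is onto.

d) Let $F_1\mono F_0\epi Q$ be a free resolution. Choose $\bar F_0\to\bar T$ over $\bar Q$. By c), the composition $\bar F_0\to\bar W$ lifts to a map $F_0\to W$ over $Q$. By c) again, the restrictions $F_1\to I$ and $\bar F_1\to\bar P$ come from a map $F_1\to P$. Take for $T$ the pushout of $F_0\leftarrow F_1\to P$.
\end{proof}

\subsection{Towers}\label{ss:towers}
Varieties are integral. A morphism from a reduced noetherian scheme to a variety $Y$ is \emph{dominant} if it takes all generic points to that of $Y$. Dominant pullback preserves injective maps of vector bundles. Hence it preserves short sheaves and short exact sequences of short sheaves. Any extension of a dominant morphism from $\Spec\bar R$ to $\Spec R$ is dominant.

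Let $\cf$ be a coherent sheaf on $Y$, given locally as the cokernel of a matrix $\phi$. The closures of the graphs of the rational maps $y\mapsto\ker\phi(y)$ to Grassmannians glue to a projective birational morphism $Y'\to Y$. It is the usual blow-up of the syzygy sheaf of $\cf$, and we call it the \emph{shortening} of $\cf$. A dominant morphism $f$ factors through $Y'$ iff $f^*\cf$ is short, and the factorization is unique.

Given ideal sheaves $\ci_j$, not all zero, and integers $\omega_j>0$, the \emph{weighted blow-up} is the complement $Y'$ of the common zeros of the $t^{-\omega_j}\ci_j$ in
\[
\Spec_Y\co_Y[\,t,\ t^{-\omega_j}\ci_j\,].
\]
The group $\mathbb G_m$ acts by scaling $t$. The quotient $[Y'/\mathbb G_m]$ is the stack-theoretic Proj of a Rees algebra, so it is proper and birational over $Y$, cf.~\cite{Wl}.

A \emph{tower} $Y'\to Y$ is a finite composition of shortenings and weighted blow-ups. At each step, the sheaves must be equivariant, and the ideals invariant, for the product of the groups $\mathbb G_m$ introduced before. Let $G$ be the product of all these groups. Then $[Y'/G]\to Y$ is proper and birational, and the stabilizers are finite and diagonalizable.

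\begin{lemma}\label{lem:criterion}
Let $Y'\to Y$ be a tower over a quasi-projective variety. Suppose that, for all $R$ and $\bar R$, each dominant morphism $\Spec\bar R\to Y'$ extends to $\Spec R$. Then $Y'$ is smooth, and the destackification of $[Y'/G]$ is a smooth variety, projective and birational over $Y$.
\end{lemma}

\begin{proof}
Let $\bar R$ be the completed local ring at a closed point of $Y'$, and choose $R$ with $n$ equal to its embedding dimension. The hypothesis gives a section of $R\to\bar R$. It is onto on cotangent spaces, hence onto. So $\bar R\cong R$.

By \cite[Theorem~1.2]{Be}, a smooth tame stack of finite type with diagonalizable stabilizers admits a canonical sequence of blow-ups and root constructions after which its coarse space is smooth. This coarse space is what we call the destackification. Each step of the tower and of this sequence has a relatively ample line bundle, a power of which descends to the coarse space. So the result is projective over $Y$.
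\end{proof}

\section{Representations of train tracks}\label{s:tracks}

\subsection{Tracks}\label{ss:tracks}
A \emph{track} consists of a finite set of edges, each with two ends, a set of triples $(a,c,b)$ of ends called \emph{switches}, and a set of ends called \emph{forks}. No end may be used twice. At a switch, the end $c$ is \emph{large} and the ends $a,b$ are \emph{small}. Unused ends are \emph{free}. We denote an end and its edge by the same letter.

A \emph{representation} $T$ consists of a module or sheaf $T_e$ for each edge, an exact sequence $T_a\mono T_c\epi T_b$ for each switch, and a decomposition $T_e=T^+\oplus T^-$ for each fork. It is short if all $T_e$ are. A \emph{$k$-representation} is one in vector spaces of arbitrary dimension. Representations over $k$-algebras are in particular $k$-representations, and $\Hom$ always refers to the latter. For a finite-dimensional $k$-representation $X$, we call a lift $T$ \emph{$X$-good} if $\Hom(X,T)\to\Hom(X,\bar T)$ is onto.

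A module $L$ over the algebra $\widetilde B$ gives a representation $T(L)$ of the following track. Each vertex $i$ gives an edge carrying $L_i$, whose ends are the sides of $i$. Each ordinary arrow gives an edge carrying its image. A side with a special loop is a fork. Any other side gives two more edges and two switches
\[
\ker\beta\mono L_i\epi\im\beta,\qquad \im\alpha\mono\ker\beta\epi\ker\beta/\im\alpha .
\]
A missing arrow is treated as a zero map, whose image is put on an extra edge. This identifies $\widetilde B$-modules with the representations vanishing on the extra edges. If $L$ and the cokernels of the arrows are short, then so is $T(L)$.

A \emph{path} is a sequence of oriented edges in which the head of each edge and the tail of the next are either the same fork, or the large end and a small end of one switch, in either order. A \emph{circuit} is a set of distinct edges joined through switches in this way, either in a cycle or in a row whose two extremities are forks.

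\subsection{Splitting and pruning}
An edge $c$ is \emph{movable} if it has no small end and its ends are not both forks. We then define a new track and an additive functor $T\mapsto T'$.

(S1) Suppose that both ends are large. The two switches give submodules $U,V\subset T_c$. Put $K=U\cap V$, $I=U/K$, $J=V/K$ and $Q=T_c/(U+V)$. Replace $c$ and its switches by four edges carrying these modules and four switches
\[
K\mono U\epi I,\quad K\mono V\epi J,\quad J\mono T_c/U\epi Q,\quad I\mono T_c/V\epi Q .
\]

(S2) Suppose that one end is large, giving $U\subset T_c$, and the other is a fork with projections $p^\pm$. Put $K^\pm=U\cap T^\pm$ and $Q^\pm=T^\pm/p^\pm(U)$. Replace $c$ by two forked edges carrying $K=K^+\oplus K^-$ and $Q=Q^+\oplus Q^-$ and an edge carrying $I=U/K$. The new switches are $K\mono U\epi I$ and $I\mono T_c/U\epi Q$, where $I\to T_c/U$ is induced by $p^+$.

(P) If $c$ has a free end, delete $c$ together with the switch or fork, if any, at its other end.

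We call (S1) and (S2) \emph{splitting} and (P) \emph{pruning}. By Lemma~\ref{lem:short}~a), the splitting of a short representation is short iff $Q$ is short.

\begin{lemma}\label{lem:split}
Consider a splitting or pruning.
\begin{itemize}
\item[a)] The functor $T\mapsto T'$ is full on $k$-representations.
\item[b)] If $\bar T$ and $\bar T'$ are short over $\bar R$, each lift of $\bar T'$ is of the form $T'$ for a lift $T$ of $\bar T$.
\item[c)] If moreover $T'$ is $X'$-good, then $T$ is $X$-good.
\end{itemize}
\end{lemma}

\begin{proof}
a) In case (S1), write $T_c=K\oplus I\oplus J\oplus Q$ with $U=K\oplus I$ and $V=K\oplus J$, and similarly for $X_c$. A map $X_c\to T_c$ respecting $U$ and $V$ consists of four diagonal blocks and of blocks $I\to K$, $J\to K$, $Q\to I$, $Q\to J$, $Q\to K$. A morphism between the new switches consists of the same data without the last block.

In case (S2), write $T^\pm=K^\pm\oplus I\oplus Q^\pm$ so that $U$ is the sum of $K$ and the diagonal copy of $I$. The forgotten blocks are $Q^\pm\to K^\pm$. In case (P), we forget a block $X_b\to T_a$ if a switch $(a,c,b)$ is deleted, and the whole component at $c$ otherwise.

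b) In case (S1), let $P$ be the pushout of $U\leftarrow K\to V$ and $W$ the fibre product of the two given extensions of $Q$. We have exact sequences $K\mono P\epi I\oplus J$ and $I\oplus J\mono W\epi Q$, and $\bar T_c$ fills their reductions. Let $T_c$ be a lift of this filling. The maps $P\to T_c\to W$ give the two old switches.

In case (S2), let $W$ be the given extension of $Q$ by $I$, and $W^\pm$ the preimage of $Q^\pm$. Then $\bar T^\pm$ fills the reductions of $K^\pm\mono U/K^\mp\epi I$ and $I\mono W^\pm\epi Q^\pm$, where $I\to W^\pm$ is taken with the sign $\pm$. Lift both fillings. The resulting complex $U\to T^+\oplus T^-\to W$ is a short exact sequence, as one sees on the layers $K$, $I$, $Q$.

In case (P), use Lemma~\ref{lem:short}~d) with $I=0$ if there is a switch. Otherwise lift $\bar T_c$ or $\bar T^\pm$ arbitrarily.

c) By the proof of a), the kernel of $\Hom(X,T)\to\Hom(X',T')$ maps onto the corresponding kernel for $\bar T$.
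\end{proof}

\begin{lemma}\label{lem:reduceX}
Let $X$ be a finite-dimensional $k$-representation. After suitable splittings and prunings, $X$ is supported on disjoint circuits, and its maps along these circuits are bijective.
\end{lemma}

\begin{proof}
No move increases $q=\sum_e(\dim X_e)^2$. Call a switch branching if $X_a\ne0\ne X_b$. Joining the edges of the support through the other switches divides it into cycles and rows, along which the maps are bijective. Suppose that some row is not a circuit. We show that $q$ can be lowered.

Choose such a row for which $\dim X_e$ is maximal. By maximality, neither extremity is small. Traverse the row from an extremity which is not a fork, and let $c$ be the first edge whose far end is not small. Then $c$ is movable. If $c$ is the first edge of the row, its near end is free or lies at a branching switch, so the move lowers $q$. Otherwise, the move either lowers $q$ or makes the preceding edge movable, and we continue with that edge.
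\end{proof}

\subsection{Division}
A \emph{weight} is a function $\omega$ from the edges to $\mathbb N$ with $\omega_c=\omega_a+\omega_b$ at each switch. Let $T$ be a short representation over a local ring $S$ and $t\in S$ a non zero divisor. We call $T$ \emph{divisible} by $t^\omega$ if $t$ is a unit or if the following two conditions hold:
\begin{itemize}
\item[-] $T_e/t^{\omega_e}T_e$ is free over $S/t^{\omega_e}$ whenever $\omega_e>0$;
\item[-] at each switch, the edges of positive weight have the same $g(T_e)$.
\end{itemize}
We then put $T'_e=t^{\omega_e}T_e$. At a switch with surjection $p$, we use the inclusion $T'_a\subset T'_c$ and the map $t^{\omega_c}u\mapsto t^{\omega_b}p(u)$.

\begin{lemma}\label{lem:divide}
\begin{itemize}
\item[a)] This defines a short representation $T'$.
\item[b)] Let $t\in R$ and let $\bar T$ be divisible by $\bar t^{\,\omega}$. Each lift of $\bar T'$ is of the form $T'$ for a lift $T$ of $\bar T$ divisible by $t^\omega$.
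\end{itemize}
\end{lemma}

\begin{proof}
If $t$ is a unit, we merely rescale maps. Assume that it is not.

a) If $\omega_e>0$, a projective cover $F\to T_e$ has kernel $t^{\omega_e}N$ for a free submodule $N\subset F$. Thus $T'_e\cong F/N$ is short. A switch with $\omega_c>0$ is given by free modules $F_2\subset F_1\subset F$, where $F\to T_c=F/F_2$ is a projective cover and $T_b=F/F_1$. Divisibility implies $F_1\subset t^{\omega_b}F$ and $F_2\subset t^{\omega_a}F_1$. For the latter inclusion, note that if $\omega_a>0$, then $F_1\to T_a$ is a projective cover, since $F_1$ has rank at most $g(T_c)=g(T_a)$. The new switch is the exact sequence given by
\[
t^{-\omega_c}F_2\subset t^{-\omega_b}F_1\subset F .
\]

b) If $\omega_e=0$, put $T_e=T'_e$. Otherwise, choose a projective cover $\bar F\to\bar T_e$ and lift its composition with $\bar t^{\,\omega_e}:\bar T_e\to\bar T'_e$ to a map $F\to T'_e$. Let $N$ be the kernel and put $T_e=F/t^{\omega_e}N$. This is a lift of $\bar T_e$ with a compatible isomorphism $t^{\omega_e}T_e\cong T'_e$.

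By Lemma~\ref{lem:short}~c), two sets of choices differ by an automorphism of $F$, so they give isomorphic results. We may therefore construct each fork and each switch using choices adapted to it. At a fork, take $F=F^+\oplus F^-$. At a switch with $\omega_c>0$, choose $F\to T'_c$ and let $N_2\subset N_1$ be the kernels of $F\to T'_c$ and $F\to T'_b$. By the proof of a), the chain $t^{\omega_c}N_2\subset t^{\omega_b}N_1\subset F$ gives the required exact sequence.
\end{proof}

\subsection{Moves on sheaves}\label{ss:moves}
Let $\ct$ be a short representation in coherent sheaves on a variety $Y$. Each of the following \emph{moves} gives a morphism $\pi:Y'\to Y$ and a short representation $\ct'$ on $Y'$.

To \emph{split}, we shorten the sheaf $Q$ and split the pullback of $\ct$. To \emph{prune}, we take $Y'=Y$. In both cases, a dominant morphism $f$ factors as $\pi f'$ iff $(f^*\ct)'$ is short. Then $f'$ is unique and $f'^*\ct'=(f^*\ct)'$.

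If $\ct_e$ is locally free, we may \emph{cut} $e$. We take $Y'=Y$ and replace $e$ by two edges carrying $\ct_e$, each with one end of $e$ and one free end.

Finally, let $\omega$ be a weight such that all stalks of the $\ct_e$ with $\omega_e>0$ are generated by $m$ elements. For these edges, the Fitting ideal $\ci_e=\Fit_{m-1}(\ct_e)$ is locally generated by the entries of a presentation matrix on $m$ generators. Suppose that the $\ci_e$ are not all zero. To \emph{divide}, we take their weighted blow-up with weights $\omega_e$. The pullback of $\ct$ is then divisible by $t^\omega$ at each point, and we form $\ct'$. We have $\Fit_{m-1}(\ct'_e)=t^{-\omega_e}\ci_e\co_{Y'}$. So at each point of $Y'$, one of these $\ct'_e$ needs fewer than $m$ generators.

Under all these moves, the sheaves stay equivariant for the torus and the maps stay homogeneous. So a sequence of moves defines a tower. We call the sequence \emph{reversible} if the following holds.
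\begin{quote}
Let $\bar f:\Spec\bar R\to Y'$ be dominant and $T'$ a lift of $\bar f^*\ct'$. Then $(\pi\bar f)^*\ct$ has a lift $T$ with this property: each extension $f:\Spec R\to Y$ of $\pi\bar f$ with $f^*\ct\cong T$ factors through an extension $f':\Spec R\to Y'$ of $\bar f$ with $f'^*\ct'\cong T'$.
\end{quote}

\begin{lemma}\label{lem:reversible}
Each sequence of moves is reversible.
\end{lemma}

\begin{proof}
It suffices to treat one move. For splitting and pruning, use Lemma~\ref{lem:split}~b) and the uniqueness of $f'$. For cutting, note that two lifts of a free module are isomorphic as lifts.

For division, lift $\bar f^*t$ to $t\in R$ and take $T$ from Lemma~\ref{lem:divide}~b). If $f^*\ct\cong T$, then $\ci_eR\subset t^{\omega_e}R$. So $f$ and $t$ define a morphism $f'$ to $\Spec_Y\co_Y[t,t^{-\omega_e}\ci_e]$. It extends $\bar f$ because $\bar t$ is a non zero divisor, and hence it lands in $Y'$. The presentations in the proof of Lemma~\ref{lem:divide}~a) show that $f'^*\ct'\cong T'$.
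\end{proof}

\begin{proposition}\label{prop:zero}
Each short representation on a variety can be transformed into the zero representation by finitely many moves, using only weights $\omega\le2$.
\end{proposition}

\begin{proof}
Let $m>0$ be the maximum of the numbers $g(\ct_{e,y})$. No move increases $m$, and we show how to lower it. Let $H(y)$ be the set of edges with $g(\ct_{e,y})=m$. If it contains a small edge of a switch, it contains the large one.

First cut all edges of generic rank $m$, which carry locally free sheaves. Then $\Fit_{m-1}(\ct_e)\neq0$ for each edge on a closed path. There are finitely many closed paths without repeated oriented edges, and counting passages associates a weight $\omega\le2$ with each of them. Divide by these weights in turn. Divisions preserve generic ranks and can only shrink the sets $H(y)$. So afterwards no $H(y)$ contains a closed path.

Call a path \emph{complete} if it starts and stops at large or free ends. The set $\mathcal P$ of complete paths contained in some $H(y)$ is now finite. Suppose that $H(y)\neq\emptyset$. By passing from small ends to large ends as long as possible, we find an edge $c\in H(y)$ without small ends. It is movable, since an edge with two forks gives a closed path. Split or prune $c$.

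A complete or closed path in the new track determines one in the old track, as follows. Replace each passage through the new edges by a passage through $c$, going back and forth if $c$ has a fork. If the path starts or stops at an end of a deleted switch, prolong it by such a passage. This map is injective, because a passage through the new edges is determined by the ends at which it enters and leaves.

If $y'$ lies over $y$, the map takes paths in $H(y')$ to paths in $H(y)$, by Lemma~\ref{lem:short}~a). So no $H(y')$ contains a closed path. The image of the map misses the complete paths which use only $c$, so $|\mathcal P|$ has dropped. After finitely many steps, all $H(y)$ are empty.
\end{proof}

\section{Circuits}\label{s:circuits}

Lemma~\ref{lem:reduceX} leaves us with representations $X$ supported on circuits. We now construct moves which produce $X$-good lifts for these. A move along one circuit will not affect a circuit disjoint from it.

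\subsection{Local systems}
Fix a circuit $\gamma$. Its edges, the maps between them and the projections at its forks form a quiver $\Delta$ of type $\widetilde A$ or $\widetilde D$. A \emph{$\gamma$-representation} is a representation of $\Delta$ whose maps are injective or surjective as prescribed by the switches, and give decompositions at the forks. Equivalently, it is a representation of the track obtained from $\gamma$ by completing each switch with a new edge having a free end. It is a \emph{local system} if the maps between edges are bijective. Local systems are the modules over $k[x^{\pm1}]$, respectively over the free algebra on two idempotents.

We use the following facts on finite-dimensional representations of $\Delta$, cf.~\cite{DR}, \cite[3.6]{Ri}. Each of them is a sum of preprojective, regular and preinjective ones. (If $\Delta$ is an oriented cycle, all of them count as regular.) The regular ones form a direct sum of tubes, and each tube is equivalent to the category of nilpotent representations of a cyclic quiver. The local systems form the sum of all tubes but at most two.

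Call a local system $E$ \emph{homogeneous} if it is the simple object of a tube of rank one. Then $\Hom(E,-)$ is exact on preinjectives and vanishes on no non zero preinjective, and $\Ext^1(E,-)$ vanishes on no non zero preprojective. We write $D$ for the $k$-dual. Since $\tau E\cong E$, we have $\Ext^1(E,V)\cong DE\otimes_{k\Delta}V$ for $V$ of any dimension. The dual of this space is $\Hom(V,E)$.

Splitting an edge of $\gamma$ turns $\gamma$ into a circuit of the same length, which we still denote by $\gamma$. The induced functor on $\gamma$-representations is an equivalence on local systems. It is full by Lemma~\ref{lem:split}~a), since it amounts to a splitting followed by prunings.

Orient the junctions of $\gamma$ from the small to the large end. If $|\gamma|\geq2$ and this orientation is acyclic, splitting turns a sink into a source, so we can split every edge once in a suitable order. A \emph{sweep} consists in doing this $|\gamma|$ times. The value of $g$ at a new edge is at most its value at each neighbour. Hence
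\begin{equation}\label{eq:sweep}
\text{after a sweep, the maximum of $g$ on $\gamma$ is at most its previous minimum.}
\end{equation}
In the remaining cases, $g$ is constant on $\gamma$, and a sweep consists in doing nothing. It follows that $m$ sweeps turn each $\gamma$-representation over a field, with spaces of dimension at most $m$, into a local system.

\subsection{Regularity}
A short representation $T$ over a local $k$-algebra is \emph{regular} along $\gamma$ if
\[
\Hom_\Delta(E,T)=0=\Ext^1_\Delta(E,T)
\]
for all but finitely many homogeneous $E$. These two spaces are the kernel and cokernel of a map $\partial_E$ between finite sums of modules $T_e$ and $T^\pm$. Bijectivity of $\partial_E$ is preserved by base change. It passes to lifts by Lemma~\ref{lem:short}~b), and to splittings along $\gamma$ by fullness.

\begin{lemma}\label{lem:regular}
Let $\ct$ be a short representation on a variety with $g\le m$ along $\gamma$. After $2m$ sweeps, it is regular along $\gamma$ at each closed point.
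\end{lemma}

\begin{proof}
Let $\Phi$ denote $m$ sweeps and let $S=k[[s]]$. We first prove the following claim. \emph{Let $V$ be a $\gamma$-representation over $S$ such that no $V_e$ has $k^{m+1}$ as a subquotient and $\Hom(E,V)$ is finite-dimensional for some homogeneous $E$. Then $\Hom(E,\Phi V)=0$ for almost all homogeneous $E$.}

The dimension of $\Hom(E,-)$ increases strictly along chains of finite-dimensional preinjective $k$-subrepresentations of $V$. So there is a largest one, $V_0$. It is stable under $S$, and $W=V/V_0$ has no non zero preinjective subrepresentation. The Auslander--Reiten formula gives $\Ext^1(W,V_0)=D\Hom(\tau^{-1}V_0,W)=0$. Thus $V\cong V_0\oplus W$ over $k$, and both summands are $\gamma$-representations.

Let $N$ be an indecomposable summand of $V_0$. As the preinjective component is directed, $V_0$ has an $S$-subquotient $N\otimes_kG$ with $G\neq0$. So $\dim N_e\le m$ for all $e$, and $\Phi N$ is a local system. If it were non zero, then by fullness $N$ would have a non zero local system as a summand, which is absurd. Hence $\Phi V\cong\Phi W$.

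For distinct homogeneous $E_j$, the map $\bigoplus_jE_j\otimes\Hom(E_j,W)\to W$ is injective, because the image in $W$ of a finite-dimensional regular representation is regular. So $\Hom(E,W)\ne0$ for at most $m$ homogeneous $E$. The claim follows since $\Phi$ is full.

After the first $m$ sweeps, $\ct$ is generically a local system. Perform $m$ more sweeps and let $y$ be a closed point of the resulting variety. Choose a morphism from $\Spec S$ centered at $y$ whose generic point lies in the open set where all sheaves met so far are locally free and the result of the first $m$ sweeps is a local system. Pullback to $S$ then commutes with our splittings.

Let $V$ be the pullback of the result of the first $m$ sweeps. For almost all $E$, the map $\partial_E$ is bijective on $V\otimes k((s))$, so $\Hom(E,V)$ and $DE\otimes V$ have finite length. The claim gives $\Hom(E,\Phi V)=0$ for almost all $E$.

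The Matlis dual $V^\vee$ is a representation of the circuit in which injections and surjections are exchanged. Duality commutes with $\Phi$, and we have $\Hom(DE,V^\vee)=(DE\otimes V)^\vee$. So the claim for $V^\vee$ gives $\Ext^1(E,\Phi V)=0$ for almost all $E$.

Thus $\partial_E$ is a map of short $\co_y$-modules which becomes bijective over $S$, and its target is Tor-independent of $S$. By Nakayama's lemma it is bijective.
\end{proof}

\subsection{Marked representations}
Fix a finite set $\mathbb T$ of tubes of local systems and put
\[
h(T)=\bigoplus_E E\otimes_k(DE\otimes_{k\Delta}T),
\]
where $E$ runs through the simple objects of these tubes. We view $h(T)$ as a representation of the whole track, supported on $\gamma$. There is a natural map $T\to h(T)$. We call a short representation $T$ \emph{marked} if it is regular along $\gamma$ and $h(T)$ is short. A \emph{marked lift} of a marked representation is a lift $T$ with $h(T)$ admissible.

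Let $T$ be regular over a complete local ring with maximal ideal $\fm$ and residue field $k$. Since $\partial_E$ is bijective on $T/\fm^jT$ for almost all $E$, this representation of $\Delta$ is regular in the usual sense. Decomposing it along the tubes and passing to the limit, we get
\[
T=T^0\oplus\bigoplus_{\lambda\in\mathbb T}T^\lambda ,
\]
where $h(T^0)=0$ and $T^\lambda$ is a local system supported on $\gamma$. The summand $T^\lambda$ corresponds to a representation $(P_i\to P_{i+1})$ of a cyclic quiver which is nilpotent modulo $\fm$. We have $T^\lambda_e\cong\bigoplus_iP_i^{n_i}$, with $n_i\geq1$ independent of $e\in\gamma$.

Form the kernels, images and cokernels
\begin{equation}\label{eq:aux}
K_i\mono P_i\epi P'_{i+1},\qquad P'_i\mono P_i\epi Q_i .
\end{equation}
These sequences are a representation of an auxiliary track. Let $T^\sharp$ be the representation given by $T^0$ and by these sequences, on the disjoint union of our track with one auxiliary track for each $\lambda$.

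The map $T\to h(T)$ corresponds to the maps $P_i\to Q_i$. So it is onto, and $T$ is marked iff $T^\sharp$ is short. The conditions which characterize the summands $T^0$ and $T^\lambda$ can be checked modulo $\fm$. Therefore \emph{the marked lifts of $\bar T$ correspond to the lifts of $\bar T^\sharp$.}

We define the \emph{twist} $\vartheta T$ as the kernel of $T\to h(T)$. It is obtained by replacing each $P_i$ with $P_i'$. If $T$ is marked, then $\vartheta T$ is short and regular. To \emph{twist} a marked representation $\ct$ on a variety, we shorten $h(\vartheta\ct)$ and replace $\ct$ with the pullback of $\vartheta\ct$. A dominant morphism $f$ factors through this shortening iff $\vartheta f^*\ct=f^*\vartheta\ct$ is marked.

\begin{lemma}\label{lem:twist}
\begin{itemize}
\item[a)] If $\bar T$ and $\vartheta\bar T$ are marked, each marked lift of $\vartheta\bar T$ is the twist of a marked lift of $\bar T$.
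\item[b)] Let $X$ be an object of length at most $n$ in the sum of the tubes in $\mathbb T$. Then $\vartheta^nX=0$. If $T,\vartheta T,\dots,\vartheta^{n-1}T$ are marked lifts, then $T$ is $X$-good.
\end{itemize}
\end{lemma}

\begin{proof}
a) In \eqref{eq:aux}, split all the edges $P_i$. Then prune the edges $K_i$ and $Q_i$, and the new edges joining them. This transforms $T^\sharp$ into $(\vartheta T)^\sharp$, so Lemma~\ref{lem:split}~b) applies.

b) In each of these tubes, $\vartheta$ is the radical. If $X$ is indecomposable of length $l$, then $\Hom(X,T)$ is the kernel of some $P_i\to P_{i+l}$. The cokernel of this map is filtered by summands of the modules $h(\vartheta^jT)_e$ with $j<l$. Hence it is admissible, and we apply Lemma~\ref{lem:short}~b).
\end{proof}

\begin{proposition}\label{prop:marked}
Let $\ct$ be a marked representation on a variety. There is a tower, given by splittings, twists and divisions along $\gamma$, which is reversible in the sense of section~\ref{ss:moves} and for which the lift $T$ can always be chosen marked.
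\end{proposition}

\begin{proof}
Let $m$ be the maximum of $g(\ct_{e,y})$ for $e\in\gamma$. Consider the ideals $\Fit_{m-1}(\ct_e)$ and $\Fit_{m-1}(\vartheta\ct_e)$ for $e\in\gamma$.

Suppose that they all vanish, as happens for $m=0$. Then the $\ct_e$ and $\vartheta\ct_e$ are locally free of rank $m$. After a dominant pullback to $\bar R$, the maps $\bar P_i\to\bar P_{i+1}$ form a cycle of generically surjective maps of free modules, so they are injective. By Lemma~\ref{lem:short}~b), every lift is marked, and the empty tower will do.

Otherwise, take the weighted blow-up of all these ideals with weights $1$, and divide by $t^\omega$, where $\omega$ is the indicator function of $\gamma$. The result $\ct'$ is regular, since a bijection $\partial_E$ restricts to a bijection on the multiples of $t$. The maps along $\gamma$ have degree zero for the new torus factor, so $h$ and $\vartheta$ remain equivariant.

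Consider a closed point with $t=0$ and complete the local ring there. The modules $T_e/tT_e$ and $\vartheta T_e/t\vartheta T_e$ are free of rank $m$. Hence $T^0_e$, $P_i$ and $P'_i$ are free modulo $t$, and $g(T_e^0)$ is constant on $\gamma$. Since $g(P'_i)\le g(P_i)$ and the totals agree, we have $g(P'_i)=g(P_i)$. Since $g(P'_{i+1})\le g(P_i)$, these numbers do not depend on $i$.

Thus $T^\sharp$ is divisible for the weight equal to $1$ on $\gamma$ and on the edges $P_i,P'_i$. Its quotient is $T'^\sharp$, so $\ct'$ is marked. By Lemma~\ref{lem:divide}~b) applied to $\bar T^\sharp$, each marked lift of $\bar T'$ comes from a marked lift $T$ for which all the above Fitting ideals lie in $tR$. As in Lemma~\ref{lem:reversible}, this step is reversible for marked lifts.

At each point, some $\ct'_e$ or $\vartheta\ct'_e=t\vartheta\ct_e$ with $e\in\gamma$ now needs fewer than $m$ generators. Twist once. As $g(\vartheta T'_e)\le g(T'_e)$, the minimum of $g$ on $\gamma$ becomes less than $m$ at each point. Then sweep. By \eqref{eq:sweep}, the maximum becomes less than $m$.

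The twist is reversible for marked lifts by Lemma~\ref{lem:twist}~a). The splittings act on $T^\sharp$ through $T^0$ only. So they preserve marked representations, and they are reversible for marked lifts by Lemma~\ref{lem:split}~b). We conclude by induction on $m$.
\end{proof}

\section{Desingularization of quiver Grassmannians}\label{s:desing}

\subsection{The tower}
Let $\cx$ be a finite set of finite-dimensional $k$-representations and $X$ their direct sum. Two finitely generated representations over a local ring are \emph{$\cx$-linked} if they are connected by a chain of pairs $T_1,T_2$ occurring in exact sequences
\[
0\to X'\otimes_kF\to T_1\to T_2\to0
\]
which split as sequences of $k$-representations, with $X'\in\cx$ and $F$ free of finite rank. We use the same term for families of $A$-modules, where the sequences must split over $A$. Linking is only needed to handle the finitely many exceptional modules in Theorem~\ref{thm:A}.

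\begin{theorem}\label{thm:lifting}
Let $\ct$ be a short representation on a variety $Y$. There is a tower $\pi:Y'\to Y$ with the following property. Let $\bar f:\Spec\bar R\to Y'$ be dominant and let $\bar T$ be $\cx$-linked to $(\pi\bar f)^*\ct$. Then $\bar T$ has an $X$-good lift $T$ such that, if $\pi\bar f$ has an extension $f:\Spec R\to Y$ with $f^*\ct$ $\cx$-linked to $T$, then $\bar f$ extends to $\Spec R$.
\end{theorem}

\begin{proof}
We construct the tower in three stages.
\begin{enumerate}
\item Apply to $\ct$ the moves which Lemma~\ref{lem:reduceX} provides for $X$. On each resulting circuit, make $\ct$ regular by Lemma~\ref{lem:regular}. Let $\mathbb T$ consist of the tubes in which $X$ has a summand, and shorten $h(\ct)$. Then twist $n$ times, with $n$ as in Lemma~\ref{lem:twist}~b).
\item Apply Proposition~\ref{prop:marked} to each circuit in turn.
\item Apply Proposition~\ref{prop:zero}.
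\end{enumerate}
Let $(Y_1,\ct_1)$ be the result of stage (1). This stage is a composition $\Phi$ of additive functors on $k$-representations, and $\Phi(X)=0$.

Such functors, and the functor $h$, preserve the split sequences in the definition of linking. If $N_2$ is the quotient of $N_1$ by a free submodule, then $N_1$ is short iff $N_2$ is. Moreover, $X'\otimes F$ is regular if $X'$ is a local system. So if one of two linked representations is short, regular or marked when stage (1) requires it, the same holds for the other. Their images under $\Phi$ are isomorphic. In particular, $\Phi(\bar T)$ is the pullback of $\ct_1$.

Starting from the zero representation, the reversibility of stages (3) and (2) gives a lift $T_1$ of $\Phi(\bar T)$ which is marked along all the circuits. By Lemmas~\ref{lem:twist} and~\ref{lem:split}, we have $T_1=\Phi(T)$ for an $X$-good lift $T$ of $\bar T$ whose successive transforms are short or marked as required.

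Now let $f^*\ct$ be linked to $T$. Then $f$ factors through all the shortenings of stage (1). We get $f_1:\Spec R\to Y_1$ with $f_1^*\ct_1\cong T_1$. By uniqueness of factorizations, $f_1$ extends the morphism induced by $\bar f$. By the choice of $T_1$, it factors through an extension of $\bar f$.
\end{proof}

\subsection{Exceptional modules}
Let $B=A/\mathfrak i$ be of clan type. Suppose that the indecomposables of $\gen(M)$ not annihilated by $\mathfrak i$ form a finite set $\mathcal E$, up to isomorphism.

For a module $N$ with a chosen finite free presentation, let $\Tr N$ be the cokernel of the transposed matrix. For any $L$, the spaces $\Hom_A(N,L)$ and $\Tr N\otimes_AL$ are then the kernel and cokernel of one map $L^a\to L^b$. Every finite-dimensional right module is of the form $\Tr N$.

For $X\in\mathcal E$, let $E_X\to X$ be right almost split. Let $Z$ be the direct sum of the right modules
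\[
A,\quad B,\quad B/\alpha B,\quad \Tr M,\quad \Tr X,\quad DX,\quad DE_X,\quad \cok(DX\to DE_X),
\]
where $\alpha$ runs through the ordinary arrows and $X$ through $\mathcal E$. For a local $k$-algebra $S$, call an $A\otimes S$-module $L$ \emph{$Z$-short} if $Z\otimes_AL$ is short. A \emph{$Z$-lift} is a lift $L$ with $Z\otimes_AL$ admissible. Being $Z$-short is preserved by $\mathcal E$-linking. So is being generated by $M$, that is, being a quotient of a possibly infinite sum of copies of $M$.

\begin{lemma}\label{lem:exceptional}
Let $\bar L$ be a $Z$-short $A\otimes\bar R$-module generated by $M$.
\begin{itemize}
\item[a)] $\bar L$ is $\mathcal E$-linked to a $B\otimes\bar R$-module $\bar L_*$.
\item[b)] Each $Z$-lift of $\bar L_*$ is $\mathcal E$-linked to a $Z$-lift of $\bar L$.
\end{itemize}
\end{lemma}

\begin{proof}
For $X\in\mathcal E$, consider Auslander's simple functor
\[
\mu_X(L)=\ker(DX\otimes_AL\to DE_X\otimes_AL).
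\]
It commutes with direct limits, takes $X$ to $k$ and vanishes on the other finite-dimensional indecomposables. Hence $\Hom_A(X,L)\to\mu_X(L)$ is onto. The evaluation $DX\otimes_AX\to k$ is non zero on $\mu_X(X)$. We draw two consequences from the adjunction
\[
\Hom_A(L,X\otimes_kV)=\Hom_k(DX\otimes_AL,V).
\]

First, a map $X\otimes F\to L$ splits over $A$ if $F\to\mu_X(L)$ is injective. Indeed, a $k$-linear retraction $DX\otimes_AL\to F$ gives a map $L\to X\otimes F$, and the composition is the identity modulo the nilpotent radical of $\End(X)$.

Second, an extension of $S$-modules $F\mono G\epi DX\otimes_AL$ gives an extension $L_G$ of $L$ by $X\otimes F$ which splits over $A$. It is the pullback of $X\otimes G$ along the unit of the adjunction. The module $\mu_X(L_G)$ identifies with the preimage of $\mu_X(L)$ in $G$. Every extension which splits over $A$ arises in this way: apply $DX\otimes_A-$ and push out along the evaluation.

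a) By the choice of $Z$, both $\mu_X(\bar L)$ and the quotient of $DX\otimes_A\bar L$ by it are short. So the class of a free resolution $F_1\mono F_0\epi\mu_X(\bar L)$ extends to the class of an extension $G$ of $DX\otimes_A\bar L$ by $F_1$. Then $\mu_X(\bar L_G)=F_0$, and this identification is induced by a map $X\otimes F_0\to\bar L_G$.

The cokernel of this map is linked to $\bar L$. It is annihilated by $\mu_X$, and the other functors $\mu_{X'}$ have the same values on it as on $\bar L$. Treating all $X\in\mathcal E$ in turn, we obtain $\bar L_*$ with $\mu_X(\bar L_*)=0$ for all $X\in\mathcal E$.

Suppose that $\mathfrak i\bar L_*\ne0$. As $\bar L_*$ is generated by $M$, there are $X\in\mathcal E$, $u\in\mathfrak iX$ and $\phi:X\to\bar L_*$ with $\phi(u)\neq0$. Since $\mu_X(\bar L_*)=0$, the map $\phi$ factors through a radical map from $X$ to a finite-dimensional submodule lying in $\gen(M)$. Decomposing this submodule, we find a radical map $\psi:X\to X'$ to an indecomposable and a map $\phi':X'\to\bar L_*$ with $\phi'\psi(u)\neq0$. As $\psi(u)\in\mathfrak iX'$, we have $X'\in\mathcal E$. Iterating, we contradict the nilpotence of the radical of $\End(\bigoplus_{X\in\mathcal E}X)$.

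b) It suffices to treat one sequence $X\otimes\bar F\mono\bar L_1\epi\bar L_2$, in both directions. Given a $Z$-lift $L_2$, write $\bar L_1=(\bar L_2)_{\bar G}$. Lift the extension $\bar G$ by Lemma~\ref{lem:short}~d) and take $L_1=(L_2)_G$.

Given a $Z$-lift $L_1$, the module $\Tr X\otimes_AL_1$ is admissible. So the inclusion lifts to a map $X\otimes F\to L_1$, by Lemma~\ref{lem:short}~b). By the same lemma, the tensor product of this map with $Z$ is injective with admissible cokernel. In particular, $F\to\mu_X(L_1)$ is injective. Hence the map splits over $A$, and its cokernel is the required $Z$-lift.
\end{proof}

\subsection{The desingularization theorem}
Let $C$ be an irreducible component of $\Gr_d(M)$, with its reduced structure, and $\cl$ the universal quotient of $M\otimes\co_C$. Under the hypothesis of Theorem~\ref{thm:B}, we also allow $C$ to be a component of a module variety or the closure of the orbit of a module $M_0$. In these cases, $\cl$ is the tautological module, and we take $M=A$, respectively $M=A\oplus M_0$.

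Let $Y\to C$ be the shortening of $Z\otimes_A\cl$. On $Y$, the representation $\ct=T(B\otimes_A\cl)$ of section~\ref{ss:tracks} is short. Choose a $B$-module $N$ whose transpose over $B$ is $Z\otimes_AB$. Let $\cx$ consist of $T(B)$, $T(N)$ and the $T(B\otimes_AX)$ for $X\in\mathcal E$. Let $C'\to Y$ be the tower constructed for $\ct$ and $\cx$ in Theorem~\ref{thm:lifting}, and $G$ its torus.

\begin{theorem}\label{thm:main}
The variety $C'$ is smooth. The destackification of $[C'/G]$ is a smooth variety, projective and birational over $C$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:criterion}. Let $\bar f:\Spec\bar R\to C'$ be dominant and $\bar L$ the pullback of $\cl$. Choose $\bar L_*$ as in Lemma~\ref{lem:exceptional}~a). Then $T(\bar L_*)$ is $\cx$-linked to the pullback of $\ct$. Let $T$ be its lift given by Theorem~\ref{thm:lifting}.

By Nakayama's lemma, $T$ vanishes on the extra edges, so $T=T(L_*)$ for a $\widetilde B\otimes R$-module $L_*$. Since $T$ is $T(B)$-good, the submodule $\Hom_{\widetilde B}(B,L_*)$ of $L_*$ maps onto $\bar L_*$. Hence $L_*$ is a $B\otimes R$-module. Since $T$ is $T(N)$-good, $L_*$ is a $Z$-lift, by Lemma~\ref{lem:short}~b).

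By Lemma~\ref{lem:exceptional}~b), $L_*$ is $\mathcal E$-linked to a $Z$-lift $L$ of $\bar L$. The module $L$ is free over $R$. As $\Tr M\otimes_AL$ is admissible, the map
\begin{equation}\label{eq:onto}
\Hom_A(M,L)\to\Hom_A(M,\bar L)
\end{equation}
is onto.

We claim that the morphism $\Spec\bar R\to C$ extends to $f:\Spec R\to C$ with $f^*\cl\cong L$. In the case of the Grassmannian, the surjection $M\otimes\bar R\to\bar L$ lifts by \eqref{eq:onto} to a map $M\otimes R\to L$, which is onto by Nakayama's lemma. This gives an $R$-point of $\Gr_d(M)$. Its image is irreducible and contains the generic point of $C$, so it is an $R$-point of $C$.

For a component of a module variety, we lift the basis of $\bar L$ and argue in the same way. For the orbit closure, there is a map $M_0\otimes\co_C\to\cl$ with non zero determinant. Its pullback to $\bar R$ lifts to $R$ by \eqref{eq:onto}. So the generic point of $\Spec R$ maps to the orbit of $M_0$, and the claim holds in all cases.

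As $L$ is $Z$-short, $f$ factors through $Y$. The pullback of $\ct$ is $T(B\otimes_AL)$, which is $\cx$-linked to $T$. By Theorem~\ref{thm:lifting}, the morphism $\bar f$ extends to $\Spec R$.
\end{proof}

This proves Theorems~\ref{thm:A} and~\ref{thm:B}. The disjoint union over all components $C$ is a desingularization of $\Gr_d(M)$ in the sense of \cite{KS}.

\section{An example where intermediate extensions fail}\label{s:example}

Let $A$ be the special biserial algebra given by the quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $x_i,y_i:i\to i+1$ and relations
\[
x_2x_1=0,\qquad y_2y_1=0,\qquad x_2y_1=y_2x_1 .
\]
Let $P$ be its indecomposable projective-injective module, of dimension vector $(1,2,1)$. Put $M=(DA)^4$ and $d=(2,4,2)$. As $P$ is projective, the submodules of $M$ isomorphic to $P^2$ form an irreducible open subset of $\Gr_d(M)$. Its closure $C$ is an irreducible component.

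\begin{theorem}\label{thm:example}
Let $\Lambda$ be a finite-dimensional algebra with an idempotent $e$ such that $e\Lambda e=A$. The closure of the graph of the rational map $U\mapsto K_{LR}(U)\subset K_{LR}(M)$ on $C$ is singular.
\end{theorem}

\begin{proof}
We first describe a chart of $C$. A module of dimension vector $d$ with $x_1$ injective and $x_2$ surjective can be written with $2\times2$ blocks as
\[
x_1=\begin{pmatrix}1\\0\end{pmatrix},\quad x_2=\begin{pmatrix}0&1\end{pmatrix},\quad
y_1=\begin{pmatrix}a\\s\end{pmatrix},\quad y_2=\begin{pmatrix}s&-b\end{pmatrix},\qquad sa=bs .
\]
It is isomorphic to $P^2$ iff $s$ is invertible. Let $\Sigma$ be the closure of the set of triples $(s,a,sas^{-1})$. Let $W$ be the variety of pairs formed by a point of $\Sigma$ and an embedding of the corresponding module into $M$.

Since $M$ is injective, $W$ is open in a vector bundle over $\Sigma$, and it maps onto $\Sigma$. The map $W\to C$ is smooth, because over its open image it is the bundle of bases in which $x_1,x_2$ have the above form.

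For $\mu\in k$, the variety $\Sigma$ is a cone of dimension $8$ with vertex $(0,\mu,\mu)$. It contains all triples $(s,\mu,\mu)$ and all triples $(0,a,b)$ with $a$ and $b$ conjugate. These span an affine space of dimension greater than $8$. So $\Sigma$ is singular at $(0,\mu,\mu)$ for every $\mu$.

Now $K_{LR}(U)$ is the image of $\Lambda e\otimes_AU\to\Hom_A(e\Lambda,U)$. Choosing generators of $\Lambda e$ and $e\Lambda$ over $A$ identifies it, naturally in $U$, with the image of a fixed matrix $\phi:U^p\to U^q$ with entries in $A$. As $sa=bs$, this matrix acts on the modules of our chart by
\[
\begin{pmatrix}\phi_1(a)&0\\ \phi_2(b)\,s&\phi_3(b)\end{pmatrix},
\]
where the $\phi_i$ are fixed matrices over $k[z]$. Matrices of this shape multiply like the block triangular matrices with blocks $\phi_i$.

Over $k(z)$, we can use row and column operations of the same shape to bring $\phi_1$ and $\phi_3$ to the form $\operatorname{diag}(1,0)$. We then clear the corresponding columns and rows of $\phi_2$, and diagonalize what remains of it. These operations and their inverses are defined wherever the eigenvalues of $a$ and $b$ avoid a certain finite set. On this open subset of $\Sigma$, the map $\phi$ is therefore a direct sum of an identity map, a zero map and copies of $s$. So its image over the locus $\det s\ne0$ extends to a subbundle.

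Choose $\mu$ outside the finite set and a point of $W$ over $(0,\mu,\mu)$. Its image in $C$ is a singular point. By smooth descent, the rational map $U\mapsto K_{LR}(U)$ is regular there. Near this point, the closure of the graph is isomorphic to $C$, and hence singular.
\end{proof}

The equation $sa=bs$ is unchanged when $s$ is divided by a scalar. Division exploits exactly this kind of homogeneity, which intermediate extensions do not detect.

\end{document}
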